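\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bp}{\bar\pi_n}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the phase transitions in an evolution model with uncountably many alleles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the evolution model of Bertacchi, Lember and Zucca, in which a population of size $n$ breeds according to an exchangeable process and is subject to selection. For Dirichlet process priors they found the limit of the stationary distribution as $n\to\infty$, and showed that it may have an extra atom at the fittest type. Their proof combines a large deviation principle with the solution of an entropy maximization problem. We give a short proof that needs neither. Conjugacy of the Dirichlet process and one variance bound show that every limit satisfies a mutation--selection balance equation, and this equation is solved by division. The argument treats all scalings of the fitness, and both phases, at once. We also recover the limit theorems for a fixed prior and extend the results to noncompact type spaces.
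\end{abstract}

\section{Introduction}

\paragraph{The model and setup.}
Let $\X$ be a Polish space of types and $\PP$ the space of Borel probability measures on $\X$, with the weak topology. In the model of \cite{BLZ}, a population of size $n$ is described by a prior $\pi_n$ on $\PP$, which directs the exchangeable breeding process, and by a fitness function $w_n$ on $\X$. Its stationary distribution is
\begin{equation}\label{pn}
P_n(dx_1,\ldots,dx_n)=\frac1{Z_n}\int_\PP\prod_{i=1}^n w_n(x_i)q(dx_i)\,\pi_n(dq),
\end{equation}
where $Z_n$ normalizes. We take \eqref{pn} as our starting point; the dynamics will play no role. The fitness is scaled as
\begin{equation}\label{wn}
w_n=\exp[-\phi/n^\lambda],\qquad \lambda\ge0,
\end{equation}
with $\phi$ bounded and nonnegative.

Let $(X_{1,n},\ldots,X_{n,n})\sim P_n$. There are two ways to describe a large population.
\begin{itemize}
\item A process $X_1,X_2,\ldots$ is the \emph{limit process} if
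\begin{equation}\label{fi}
(X_{1,n},\ldots,X_{k,n})\Rightarrow(X_1,\ldots,X_k)\qquad\text{for every }k.
\end{equation}
By exchangeability, the same then holds for any fixed set of indices.
\item The law $Q_n$ of the empirical measure $n^{-1}\sum_{i=1}^n\delta_{X_{i,n}}$ may converge weakly on $\PP$.
\end{itemize}

\paragraph{The phase transition results.}
The main result of \cite{BLZ} (Theorems 5.2 and 5.4 there; we use the numbering of the arXiv version) concerns the Dirichlet process priors $\pi_n=DP(cn^{1-\lambda},\ba)$, with $c>0$ and $\lambda\in[0,1)$. It assumes that $\X$ is compact, that $\ba$ has full support, and that the fitness is continuous with a unique maximizer $x_o$. The limit process is then i.i.d.\ with an explicit law $r^*$, and $Q_n\Rightarrow\delta_{r^*}$.
\begin{description}
\item[The case $\lambda=0$:] Here $w_n=w$, and $r^*$ has a density with respect to $\ba$ if
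\begin{equation}\label{crit0}
\int_\X\frac{w(x_o)}{w(x_o)-w(x)}\,\ba(dx)\ge\frac{1+c}{c}.
\end{equation}
Otherwise it has in addition an atom at $x_o$.
\item[The case $\lambda\in(0,1)$:] The law $r^*$ is the same for all such $\lambda$, and the same alternative is decided by
\begin{equation}\label{crit1}
\int_\X\frac{\ba(dx)}{\phi(x)-\phi(x_o)}\ge\frac1c.
\end{equation}
\end{description}
Theorem \ref{main} below is the full statement, and our purpose is to give it a short proof.

\paragraph{The method and the relation with previous work.}
The model with finitely many types was analysed by Lember and Watkins \cite{LW}. For general $\X$, the only earlier proof we know is that of Bertacchi, Lember and Zucca \cite{BLZ}. It starts from the large deviation principle for the Dirichlet process (see \cite{Feng}) and extends it to tilts that depend on $n$. It then maximizes two entropy functionals, in six lemmas that distinguish the phases and the absolutely continuous and singular competitors. A uniform bound of Sanov type gives the convergence of $Q_n$.

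We go directly to the equation that the limit satisfies. We mark some individuals at random and consider one random variable $S$. Given the marked individuals, $S$ is centered and has small variance, by conjugacy. Given the directing measure $q$, its mean is the imbalance between mutation and selection at $q$. Hence this imbalance is small (Lemma \ref{key}). In the limit it vanishes, which is an equation of the form $h_\theta q=\ba$. Since $\ba$ has full support, the equation has only one solution (Lemma \ref{unique}). We obtain the limit theorems, but not the large deviation estimates that the method of \cite{BLZ} also provides.

Several ingredients have precedents. For $\lambda=0$ the balance equation is the equilibrium equation of Kingman's house-of-cards model \cite{Kingman}, where the threshold and the atom already appear (see also \cite{DM}). Lemma \ref{unique} is that classical computation in the present notation. Deriving a mean-field equation for a Gibbs measure from a second moment bound is an idea we take from Chatterjee \cite{Chatterjee}. The marking is a form of data augmentation \cite{TW}, and it resembles the separation of neutral and selective events in the ancestral selection graph \cite{KN}. Our contribution is Lemma \ref{key} and the proof built on it. No result of \cite{BLZ} or \cite{LW} is used.

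\paragraph{Outline of the paper.}
Section \ref{sec:pre} lists the standard facts we need. Section \ref{sec:limit} reduces both notions of limit to the convergence of a tilted prior $\bp$. Section \ref{sec:pi}, included for completeness and not used later, treats a fixed prior. The main theorem is stated and proved in Section \ref{sec:dir}. The Appendix removes the compactness assumption.

\section{Preliminaries}\label{sec:pre}

We write $\ip fq=\int f\,dq$, $\|f\|=\sup|f|$, and $hq$ for the signed measure with density $h$ with respect to $q$. The following facts on weak convergence can be found in \cite[Ch.~II]{Par} and \cite[Theorems 2.8 and 6.7]{Bil}.

The space $\PP$ is Polish, and it is compact if $\X$ is. There are continuous functions $f_j$ with $\|f_j\|\le1$ such that
\[
d(p,q)=\sum_{j\ge1}2^{-j}|\ip{f_j}{p-q}|
\]
metrizes $\PP$. If $q_n\Rightarrow q$, then the product measures satisfy $q_n^k\Rightarrow q^k$. Finally, a weakly convergent sequence of laws on $\PP$ can be realized by random measures that converge almost surely (Skorohod representation).

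\subsection{The measure $P_n$ as a mixture}

Let $w_n\ge0$ be bounded and measurable, with $Z_n=\int\ip{w_n}q^n\pi_n(dq)>0$. Following \cite{LW,BLZ}, put
\begin{equation}\label{tilt}
\bp(dq)=\frac{\ip{w_n}q^n}{Z_n}\,\pi_n(dq),\qquad r_{q,n}=\frac{w_nq}{\ip{w_n}q}.
\end{equation}
The probability measure $r_{q,n}$ is defined for $\bp$-almost every $q$. Formula \eqref{pn} now reads $P_n=\int r_{q,n}^n\,\bp(dq)$. In other words, we may draw $q$ from $\bp$ and then draw $X_{1,n},\ldots,X_{n,n}$ independently from $r_{q,n}$.

\subsection{The Dirichlet process}

Let $\gamma$ be a measure on $\X$ of total mass $M\in(0,\infty)$, and let $\D(\gamma)$ be the law of the Dirichlet process with base measure $\gamma$. Thus $DP(m,\ba)=\D(m\ba)$. We use two basic properties of $q\sim\D(\gamma)$; see \cite{Fer} or \cite[Section 4.1]{GV}.
\begin{description}
\item[Conjugacy.] If, given $q$, the variables $\xi_1,\ldots,\xi_k$ are i.i.d.\ with law $q$, then the conditional law of $q$ given $\xi_1,\ldots,\xi_k$ is $\D(\gamma+\sum_i\delta_{\xi_i})$.
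\item[Mean and variance.] For bounded measurable $f$,
\begin{equation}\label{mom}
\E\ip fq=\frac{\ip f\gamma}M,\qquad \operatorname{Var}\ip fq\le\frac{\|f\|^2}{M+1}.
\end{equation}
\end{description}

\section{Limit process and limit measure}\label{sec:limit}

The next proposition takes the place of Theorems 3.1 and 3.2 of \cite{BLZ}. It does not need compactness.

\begin{proposition}\label{transfer}
Suppose that $\bp\Rightarrow\bar\pi$ and $\|w_n-w\|\to0$, where $w$ is bounded and continuous and $\ip wq>0$ for $\bar\pi$-almost every $q$. Let $Q$ be the law of $wq/\ip wq$ under $\bar\pi$. Then the limit process is the exchangeable process with prior $Q$, and $Q_n\Rightarrow Q$.
\end{proposition}

\begin{proof}
Take $q_n\sim\bp$ and $q\sim\bar\pi$ with $q_n\Rightarrow q$ almost surely. Then $\ip{fw_n}{q_n}\to\ip{fw}q$ for all bounded continuous $f$, so
\[
R_n:=r_{q_n,n}\Rightarrow R:=wq/\ip wq\qquad\text{almost surely.}
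\]
Given $R_n$, draw $X_{1,n},\ldots,X_{n,n}$ independently from $R_n$. For bounded continuous $F$ on $\X^k$,
\[
\E F(X_{1,n},\ldots,X_{k,n})=\E\ip F{R_n^k}\to\E\ip F{R^k},
\]
which is \eqref{fi}. If $L_n$ is the empirical measure, then $\E\ip{f_j}{L_n-R_n}^2\le1/n$ for every $j$, so $\E\,d(L_n,R_n)\le n^{-1/2}$. Hence $L_n\to R$ in probability, and $Q_n\Rightarrow Q$.
\end{proof}

\section{Arbitrary prior}\label{sec:pi}

Here we recover Theorems 4.1 and 4.2 of \cite{BLZ}, with no compactness assumption for $Q_n$. For $\lambda<1$ they require the following condition.

\begin{assumption}\label{ass}
The function $\phi$ is continuous, and there is a point $x_o$ such that $\inf_{x\notin B}\phi(x)>\phi(x_o)$ for every open ball $B$ centered at $x_o$.
\end{assumption}

\begin{theorem}\label{fixed}
Let $\pi_n=\pi$, and let $w_n$ be as in \eqref{wn} with $\phi$ bounded, nonnegative and measurable.
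\begin{enumerate}
\item If $\lambda>1$, put $\bar\pi=\pi$.
\item If $\lambda=1$, put $\bar\pi(dq)\propto e^{-\ip\phi q}\pi(dq)$.
\item If $\lambda\in[0,1)$, suppose that Assumption \ref{ass} holds and that $\delta_{x_o}$ lies in the support of $\pi$, and let $\bar\pi$ be the point mass at $\delta_{x_o}$.
\end{enumerate}
In each case $\bp\Rightarrow\bar\pi$, the limit process has prior $\bar\pi$, and $Q_n\Rightarrow\bar\pi$.
\end{theorem}

\begin{proof}
Let $\lambda\ge1$. Since $\ip{w_n}q=1-n^{-\lambda}\ip\phi q+O(n^{-2\lambda})$, the function $\ip{w_n}q^n$ tends to $1$ if $\lambda>1$ and to $e^{-\ip\phi q}$ if $\lambda=1$. Bounded convergence gives $\bp\Rightarrow\bar\pi$.

Let $\lambda<1$. Subtracting a constant from $\phi$, we may assume $\phi(x_o)=0$. Put $b=e^{-\|\phi\|}$, so that $w_n\le1-bn^{-\lambda}\phi$. This bound and Jensen's inequality give
\[
\exp[-n^{1-\lambda}\ip\phi q]\le\ip{w_n}q^n\le\exp[-bn^{1-\lambda}\ip\phi q].
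\]
Hence, for every $\e>0$,
\[
\bp\{q:\ip\phi q\ge\e\}\le\frac{\exp[-b\e n^{1-\lambda}/2]}{\pi\{q:\ip\phi q<b\e/2\}}\to0,
\]
where the denominator is positive because it is the measure of a neighborhood of $\delta_{x_o}$. For each ball $B$ centered at $x_o$ we have $q(B^c)\le\ip\phi q/\inf_{B^c}\phi$. Therefore $\bp\Rightarrow\bar\pi$.

The other assertions follow from Proposition \ref{transfer}, with $w=1$ if $\lambda>0$ and $w=e^{-\phi}$ if $\lambda=0$.
\end{proof}

\section{Dirichlet process priors}\label{sec:dir}

In this section $\X$ is compact, $\ba\in\PP$ has full support, $c>0$, and
\[
\pi_n=DP(m_n,\ba),\qquad m_n=cn^{1-\lambda},\qquad\lambda\in[0,1).
\]
If $\lambda=0$, then $w_n=w$ is any continuous nonnegative function, not identically zero, with a unique maximizer $x_o$. If $\lambda\in(0,1)$, then $w_n$ is given by \eqref{wn}, where $\phi$ is continuous with a unique minimizer $x_o$.

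\subsection{The limit measure and the result}

We treat the two cases together by means of the following notation.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 &\lambda=0&\lambda\in(0,1)\\ \hline
\text{range of }\theta&(0,\infty)&\mathbb R\\
h_\theta&(1+c-w/\theta)/c&(\phi+c-\theta)/c\\
\theta(q)&\ip wq&\ip\phi q\\
\theta_o&w(x_o)/(1+c)&\phi(x_o)+c\\
\Theta&[\theta_o,\infty)&(-\infty,\theta_o]
\end{array}
\]
The continuous function $h_\theta$ has its only minimum at $x_o$. It is nonnegative exactly when $\theta\in\Theta$, and $h_\theta(x_o)=0$ exactly when $\theta=\theta_o$. For $\theta\in\Theta$ put
\[
I(\theta)=\int_\X\frac{d\ba}{h_\theta},\qquad\beta=I(\theta_o)\in(0,\infty].
\]
The condition $\beta\ge1$ is \eqref{crit0} if $\lambda=0$, and \eqref{crit1} if $\lambda\in(0,1)$.

As $\theta$ moves away from $\theta_o$ in $\Theta$, the function $h_\theta$ increases, strictly so near $x_o$. Hence $I$ decreases strictly and continuously from $\beta$; continuity at $\theta_o$ follows from monotone convergence. At $\theta=\theta(\delta_{x_o})$ we have $h_\theta\ge1$, so $I(\theta)\le1$. Therefore the equation $I(\theta)=1$ has exactly one root in $\Theta$ if $\beta\ge1$, and none if $\beta<1$. Let $\theta^*$ be this root in the first case, and let $\theta^*=\theta_o$ in the second. Define the probability measure
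\begin{equation}\label{qstar}
q^*=\frac1{h_{\theta^*}}\,\ba+(1-\beta)^+\delta_{x_o}.
\end{equation}

\begin{theorem}[{\cite[Theorems 5.2 and 5.4]{BLZ}}]\label{main}
Let $r^*=wq^*/\ip w{q^*}$ if $\lambda=0$, and let $r^*=q^*$ if $\lambda\in(0,1)$. Then
\begin{enumerate}
\item $\bp\Rightarrow\delta_{q^*}$;
\item \eqref{fi} holds with $X_1,X_2,\ldots$ independent and distributed as $r^*$;
\item $Q_n\Rightarrow\delta_{r^*}$.
\end{enumerate}
\end{theorem}

\subsection{The balance equation}

We first show that the equation $h_\theta q=\ba$ characterizes $q^*$.

\begin{lemma}\label{unique}
If $q\in\PP$ and $h_\theta q=\ba$ for some $\theta$, then $\theta=\theta^*$ and $q=q^*$.
\end{lemma}

\begin{proof}
The open set $U=\{h_\theta<0\}$ satisfies $\ba(U)=\int_Uh_\theta\,dq\le0$. Since $\ba$ has full support, $U$ is empty, that is, $\theta\in\Theta$.

If $\theta\ne\theta_o$, then $h_\theta>0$, so $q=h_\theta^{-1}\ba$ and $I(\theta)=1$. Thus $\beta\ge1$, $\theta=\theta^*$ and $q=q^*$.

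If $\theta=\theta_o$, then $\ba(\{x_o\})=0$, and $q=h_\theta^{-1}\ba$ on $\X\setminus\{x_o\}$. Thus $\beta=q(\X\setminus\{x_o\})\le1$ and $q(\{x_o\})=1-\beta$. Again $\theta=\theta^*$ and $q=q^*$.
\end{proof}

Next we show that an equation of the same form nearly holds under $\bp$. Put
\[
H_{n,q}=1+\frac n{m_n}\Big(1-\frac{w_n}{\ip{w_n}q}\Big),\qquad\rho_n=1-\frac{\inf w_n}{\sup w_n}.
\]
Then
\begin{equation}\label{drift}
m_n(\ba-H_{n,q}\,q)=m_n(\ba-q)+n(r_{q,n}-q),
\end{equation}
where the two terms on the right represent mutation and selection.

\begin{lemma}\label{key}
For every measurable $f$ with $\|f\|\le1$,
\begin{equation}\label{bound}
\int_\PP\ip f{\ba-H_{n,q}\,q}^2\,\bp(dq)\le\frac{m_n+n\rho_n}{m_n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_n$, $m=m_n$ and $a=\inf w$. Draw $q$ from $\bp$, and then draw $X_1,\ldots,X_n$ independently from $r_{q,n}$. Mark each individual $i$ independently with probability $1-a/w(X_i)\le\rho_n$. Let $J$ be the set of marked indices, and put
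\[
M=m+|J|,\qquad S=m\ip f\ba+\sum_{j\in J}f(X_j)-M\ip fq .
\]
Given $q$, the individuals are independent. Each is unmarked with probability $a/\ip wq$, and is marked and of type in $dx$ with probability $(w(x)-a)q(dx)/\ip wq$. We condition $S$ in two ways.

\emph{Given the marked individuals.} The $n$ denominators $\ip wq$ cancel the factor $\ip wq^n$ in \eqref{tilt}. So the joint law of $q$, $J$ and $(X_j)_{j\in J}$ is
\[
\Big[\frac{a^{n-|J|}}{Z_n}\prod_{j\in J}(w(x_j)-a)\Big]\prod_{j\in J}q(dx_j)\,\pi_n(dq),
\]
with $0^0=1$. The bracket does not involve $q$. By conjugacy, the conditional law of $q$ given $J$ and $(X_j)_{j\in J}$ is therefore $\D(m\ba+\sum_{j\in J}\delta_{X_j})$, whose base measure has mass $M$. By \eqref{mom}, $S$ has conditional mean $0$ and conditional variance at most $M^2/(M+1)\le M$. Hence
\[
\E S^2\le\E M\le m+n\rho_n.
\]

\emph{Given $q$.} Let $g=f-\ip fq$, so that $S=m\ip g\ba+\sum_{j\in J}g(X_j)$. Since $\ip gq=0$, the constant $a$ drops out of the conditional mean:
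\[
\E[S\mid q]=m\ip g\ba+n\,\frac{\ip{g(w-a)}q}{\ip wq}=m\ip f{\ba-q}+n\ip f{r_{q,n}-q}.
\]
By \eqref{drift}, this equals $m\ip f{\ba-H_{n,q}\,q}$. Now \eqref{bound} follows from $\E\big[\E[S\mid q]^2\big]\le\E S^2$.
\end{proof}

\begin{remark}
Marking everybody would give the bound $(m_n+n)/m_n^2$, which tends to zero only for $\lambda<1/2$. Our marking selects $O(m_n)$ individuals on average, and this is why one argument covers every $\lambda<1$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\rho_n\le1$ if $\lambda=0$, and $\rho_n\le\|\phi\|n^{-\lambda}$ if $\lambda>0$. In both cases the right-hand side of \eqref{bound} is $O(1/m_n)$ and tends to zero.

Since $\PP$ is compact, to prove part 1 it suffices to show that every weakly convergent subsequence of $(\bp)$ has limit $\delta_{q^*}$. Along such a subsequence, take $q_n\sim\bp$ with $q_n\Rightarrow q$ almost surely. We claim that
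\begin{equation}\label{unif}
\|H_{n,q_n}-h_{\theta(q)}\|\to0\qquad\text{almost surely.}
\end{equation}

If $\lambda\in(0,1)$, then $\phi_n:=n^\lambda(1-w_n)\to\phi$ and $w_n\to1$ uniformly. So \eqref{unif} follows from
\[
H_{n,q_n}=1+\frac{\phi_n-\ip{\phi_n}{q_n}}{c\,\ip{w_n}{q_n}}.
\]

If $\lambda=0$, then $H_{n,q_n}=h_{\theta(q_n)}$ and $\theta(q_n)\to\theta(q)$, so we only need $\theta(q)>0$. This is clear if $w>0$. In general, $Z_n\ge\ip w\ba^n>0$ by \eqref{mom} and Jensen's inequality, so the event $\theta(q_n)<\ip w\ba/2$ has probability at most $2^{-n}$. By the Borel--Cantelli lemma, $\theta(q)\ge\ip w\ba/2$ almost surely. This proves \eqref{unif}.

Let $f$ be continuous with $\|f\|\le1$. By \eqref{unif}, Fatou's lemma and Lemma \ref{key},
\[
\E\ip f{\ba-h_{\theta(q)}\,q}^2\le\liminf_n\E\ip f{\ba-H_{n,q_n}\,q_n}^2=0.
\]
Letting $f$ run through a countable dense subset of the unit ball of $C(\X)$, we obtain $h_{\theta(q)}\,q=\ba$ almost surely. By Lemma \ref{unique}, $q=q^*$ almost surely, and $\theta(q^*)=\theta^*$. This proves part 1.

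Parts 2 and 3 follow from Proposition \ref{transfer}. The limiting fitness is $1$ if $\lambda>0$, and it is $w$, with $\ip w{q^*}=\theta^*>0$, if $\lambda=0$.
\end{proof}

Since $\theta(q^*)=\theta^*$, the limit law is explicitly
\[
r^*=\begin{cases}
\dfrac{cw}{(1+c)\theta^*-w}\,\ba+(1+c)(1-\beta)^+\delta_{x_o},&\lambda=0,\\[3mm]
\dfrac{c}{\phi+c-\theta^*}\,\ba+(1-\beta)^+\delta_{x_o},&\lambda\in(0,1).
\end{cases}
\]
Compactness of $\X$ can be dispensed with, as we show in the Appendix.

\begin{corollary}\label{polish}
Let $\X$ be Polish and let $\ba$ have full support. Let $w_n$ be as in \eqref{wn}, where $\lambda\in[0,1)$ and $\phi$ is bounded and satisfies Assumption \ref{ass}. Then Theorem \ref{main} holds, with $q^*$ given by \eqref{qstar}.
\end{corollary}

\paragraph{Example.}
Let $\ba$ be uniform on the closed unit ball of $\mathbb R^d$, let $\phi(x)=|x|^2$, and let $\lambda\in(0,1)$. Then $\beta=\infty$ for $d\le2$, and $\beta=cd/(d-2)$ for $d\ge3$. So the limit has an atom at the origin exactly when $c<1-2/d$, and the mass of this atom is $1-cd/(d-2)$.

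\section{Appendix}

\begin{proof}[Proof of Corollary \ref{polish}]
Choose a homeomorphic embedding $e$ of $\X$ into $[0,1]^{\mathbb N}$. Then $\iota(x)=(e(x),\phi(x))$ is also a homeomorphic embedding, and the closure $\widehat\X$ of its image is compact. The last coordinate extends $\phi$ continuously to $\widehat\X$. If $\phi(x_k)\to\phi(x_o)$, then $x_k\to x_o$ by Assumption \ref{ass}. Hence $\iota(x_o)$ is the only minimizer of the extension. The image of $\ba$ has full support in $\widehat\X$, so Theorem \ref{main} applies on $\widehat\X$.

The map $q\mapsto q\circ\iota^{-1}$ sends Dirichlet processes to Dirichlet processes and preserves the integrals of $w_n$. It therefore carries $\bp$ and $q^*$ to their counterparts on $\widehat\X$. It is also a homeomorphism onto its image, by the portmanteau theorem, because every open subset of $\X$ is the preimage of an open subset of $\widehat\X$. Thus every neighborhood of $q^*$ has $\bp$-measure tending to $1$, which is part 1. Parts 2 and 3 follow from Proposition \ref{transfer} as before.
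\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ} D.~Bertacchi, J.~Lember and F.~Zucca. An evolution model with uncountably many alleles. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 20 (2023), 1041--1075. arXiv:2205.00330v1.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{Chatterjee} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{DM} S.~Dereich and P.~M\"orters. Emergence of condensation in Kingman's model of selection and mutation. \emph{Acta Appl. Math.} 127 (2013), 17--26.

\bibitem{Feng} S.~Feng. \emph{The Poisson--Dirichlet Distribution and Related Topics}. Springer, 2010.

\bibitem{Fer} T.~S. Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1 (1973), 209--230.

\bibitem{GV} S.~Ghosal and A.~van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.

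\bibitem{Kingman} J.~F.~C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.} 15 (1978), 1--12.

\bibitem{KN} S.~M. Krone and C.~Neuhauser. Ancestral processes with selection. \emph{Theoret. Popul. Biol.} 51 (1997), 210--237.

\bibitem{LW} J.~Lember and C.~Watkins. An evolutionary model that satisfies detailed balance. arXiv:1902.10834.

\bibitem{Par} K.~R. Parthasarathy. \emph{Probability Measures on Metric Spaces}. Academic Press, 1967.

\bibitem{TW} M.~A. Tanner and W.~H. Wong. The calculation of posterior distributions by data augmentation. \emph{J. Amer. Statist. Assoc.} 82 (1987), 528--540.

\end{thebibliography}

\end{document}
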